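\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}

\title{\bf A Short Proof of Ho\c{s}ten's Lower Bound\\
for Smooth Projective Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ho\c{s}ten showed that a smooth projective toric variety can have a number of
primitive collections that is {\bf exponential} in its Picard number. We give
a short direct proof. Blowing up $\PP^m\times\PP^m$ along $m$ coordinate
subvarieties of codimension two yields Picard number $m+2$, and $2^{m+1}$
primitive collections can be read off from the definition. We also write down
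the Gr\"obner basis of the associated integer program.
\end{abstract}

\section{Introduction}

\noindent
This note concerns a question of Batyrev \cite{Bat}.

\medskip\noindent
{\bf Question:} {\sl Can a complete regular fan in $\R^d$ with $n>d+1$
generators have more than $(n-d-1)(n-d+2)/2$ primitive collections?}

\medskip\noindent
Ho\c{s}ten \cite[Theorem 1.1]{Hos} answered it by constructing projective
examples with more than $2^{\frac12(n-d)}$ primitive collections, for all
large $n-d$ of the form $4k-1$. Section 2 contains a simpler proof of his
theorem, in the following stronger form.

\begin{theorem}\label{main}
For every integer $r\ge 3$ there is a complete regular projective fan, of
dimension $d=2r-4$ and with $n=d+r$ generators, that has at least
$2^{n-d-1}>2^{\frac12(n-d)}$ primitive collections.
\end{theorem}

\noindent
The {\it generators} of a fan in $\R^d$ are the primitive lattice vectors on
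its rays, and $\pos(F)$ denotes the cone generated by a set $F$. The fan is
{\it complete} if the union of its cones is $\R^d$, and {\it regular} if each
cone is generated by part of a basis of $\Z^d$.

\begin{definition}
A set of generators of a regular fan is a {\bf primitive collection} if it
does not generate a cone of the fan, but each of its proper subsets does.
\end{definition}

\begin{definition}
A {\bf support function} of a complete regular fan is a convex function on
$\R^d$ that takes integer values on $\Z^d$ and is given on the maximal cones
by pairwise distinct linear forms. A fan that has one is {\bf projective}.
\end{definition}

\noindent
Complete regular projective fans correspond to smooth projective toric
varieties, and $n-d$ is the Picard number.

The proof in \cite{Hos} uses Gale duality and bistellar flips to bound the
number of primitive collections from below by the number of facets of a
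chamber, which is then estimated as in Sturmfels and Thomas \cite{ST}.
Exponential bounds can be extracted from two other lines of work. First,
Voskresenskii and Klyachko \cite{VK} determined the maximal cones for the del
Pezzo varieties $V_{2k}$, where $n-d=2k+2$. From these Ballard, Duncan and
McFaddin \cite{BDM} obtained the primitive collections, which number
$2\binom{2k+1}{k}+2k+1$. Lemire and Palombaro \cite{LP} extend this to a
larger class of Klyachko varieties. Second, B\"ohm and Papadakis \cite{BP} use
unprojection to find sharp bounds for the Betti numbers of iterated stellar
subdivisions of the boundary of a simplex. Their extremal complexes have
$3\cdot2^{n-d-2}-1$ minimal non-faces and are realized by blow-ups of
projective space, so our bound is not a record. We mention also that Choi and
Park \cite{CP} proved an upper bound depending only on $n-d$, and that Choi,
Jang and Vall\'ee \cite{CJV} treat Batyrev's question in their classification
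for $n-d=4$.

The work closest to ours is that of Sato. He describes how primitive
collections change under any star subdivision \cite[Theorem 4.3]{Sato}, and he
lists the $18$ primitive collections of $\PP^2\times\PP^2$ blown up along
three surfaces \cite[Example 4.7]{Sato}. The analogous blow-up of
$\PP^m\times\PP^m$ along $m+1$ subvarieties occurs among the symmetric toric
Fano manifolds of Batyrev and Selivanova \cite{BS}. We use these varieties
with one blow-up left out. Our contribution is the observation that they give
Theorem \ref{main} by a direct check. The check needs no Gale duality, no
determination of the facets of a polytope or chamber, no binomial estimate,
and no transformation rule for primitive collections. Its only input is that
blowing up an invariant subvariety preserves smoothness and projectivity.

\section{The lower bound}

\noindent
We begin with the fan version of this textbook fact, in codimension two (see
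\cite[\S3.3 and \S11.1]{CLS}). A proof is included for the reader's
convenience.

\begin{lemma}\label{cut}
Let $\Sigma$ be a complete regular projective fan, and let $a,b$ be the
generators of a two-dimensional cone of $\Sigma$. Cut each maximal cone of the
form $\pos(a,b,g_3,\dots,g_d)$ into the two halves
$$\pos(a,\,a+b,\,g_3,\dots,g_d)\quad\mbox{and}\quad
\pos(a+b,\,b,\,g_3,\dots,g_d),$$
and keep the other maximal cones. These cones and their faces form a complete
regular projective fan with one new generator, $a+b$.
\end{lemma}

\noindent{\sl Proof:}
Let $h$ be the function that is linear on each cone of $\Sigma$, has $h(a)=1$
and $h(b)=-1$, and vanishes at the other generators. All cuts are made along
$h=0$, so they agree on common faces and give a complete fan. It is regular
because adding one basis vector to another gives a basis. Let $\phi$ be a
support function of $\Sigma$. It is strictly convex across each wall that lies
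in a wall of $\Sigma$. Across each remaining wall, $\phi$ is linear and $|h|$
is strictly convex. So for a large integer $K$ the integral function
$K\phi+|h|$ is strictly convex across every wall, and is therefore a support
function. $\Box$

\medskip\noindent
We now define the fan. Fix $m\ge1$, let $e_1,\dots,e_m$ be the standard basis
of $\Z^m$, and let $e_0=-e_1-\dots-e_m$. In $\Z^m\times\Z^m$ put
$$a_i=(e_i,0),\quad b_i=(0,e_i)\quad(0\le i\le m),\qquad
c_i=a_i+b_i\quad(1\le i\le m).$$
The fan of $\PP^m\times\PP^m$ is complete, regular and projective, with
maximal cones
$$\sigma_{jl}=\pos(e_i:i\ne j)\times\pos(e_i:i\ne l),\qquad 0\le j,l\le m.$$
Thus $\sigma_{jl}$ is generated by all the $a_i$ and $b_i$ except $a_j$ and
$b_l$. For $i=1,\dots,m$ in turn, apply Lemma \ref{cut} to the pair $a_i,b_i$,
and call this {\it step $i$}. This is possible because a step keeps every cone
that does not contain its pair, so the face $\pos(a_i,b_i)$ of $\sigma_{00}$
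survives until step $i$. The result is a complete regular projective fan
$\Delta_m$, with generators $a_i,b_i,c_i$ and with
$$d=2m,\qquad n=3m+2,\qquad n-d=m+2.$$

\medskip\noindent{\sl Proof of Theorem \ref{main}:}
Take $m=r-2$. We claim that each of the $2^m$ sets
\begin{equation}\label{sets}
P=\{u_0,u_1,\dots,u_m\},\qquad u_0=a_0,\quad
u_i\in\{a_i,c_i\}\ \mbox{ for } i\ge1,
\end{equation}
is a primitive collection of $\Delta_m$.

{\it The set $P$ does not generate a cone.} The first component of $u_j$ is
$e_j$, which is not in $\pos(e_i:i\ne j)$. So no $\sigma_{jl}$ contains $P$,
whereas every cone of $\Delta_m$ lies in some $\sigma_{jl}$.

{\it Each $P\setminus\{u_j\}$ generates a cone.} Follow $\sigma_{jj}$ through
the construction. It is cut exactly at the steps $i\ne j$. Each time, keep the
half that has $a_i$ and $c_i$ as generators. We end with a cone of $\Delta_m$
whose generators include every $u_i$ with $i\ne j$, and any subset of these
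generates a face of it.

This proves the claim. Exchanging the roles of $a$ and $b$ gives $2^m$ more
primitive collections, which contain $b_0$ instead of $a_0$. Together they
number $2^{m+1}=2^{n-d-1}$. $\Box$

\medskip\noindent
The proof of the theorem is now complete, and the rest of the paper is
supplementary. The same argument gives the exact count.

\begin{proposition}\label{all}
The fan $\Delta_m$ has exactly $2^{m+1}+m$ primitive collections: the sets
{\rm(\ref{sets})}, their mirror images under $a\leftrightarrow b$, and the
pairs $\{a_i,b_i\}$ with $1\le i\le m$.
\end{proposition}

\noindent{\sl Proof:}
After step $i$ no cone contains both $a_i$ and $b_i$, so these pairs are
primitive collections. It remains to show that a set $F$ of generators
containing none of the listed sets generates a cone. Since $F$ contains no set
(\ref{sets}), there is a $j$ such that no element of $F$ has first component
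$e_j$. Likewise there is an $l$ such that no element of $F$ has second
component $e_l$. Follow $\sigma_{jl}$ through the construction. It is cut
exactly at the steps $i\ne j,l$. At such a step one of $a_i,b_i$ is not in
$F$, and we keep the half in which that vector is replaced by $c_i$. The
generators of the final cone include $F$. $\Box$

\medskip\noindent
For $n-d=m+2$ the number in Batyrev's question equals
$$\binom{m+1}{0}+\binom{m+1}{1}+\binom{m+1}{2}+m,$$
which is less than $2^{m+1}+m$ as soon as $m\ge2$. So the fans $\Delta_m$
answer the question affirmatively for every $n-d\ge4$.

\section{The associated integer program}

\noindent
Ho\c{s}ten also expresses his result in terms of toric ideals, whose Gr\"obner
bases are test sets for integer programs: a square-free initial ideal can need
a number of generators exponential in the codimension
\cite[Theorem 3.1]{Hos}. Our fans give an explicit instance.

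Let $A$ be the $2m\times(3m+2)$ matrix with columns $a_i,b_i,c_i$, and attach
variables $x_i,y_i,z_i$ to these columns. The {\it toric ideal} $I_A$ is the
kernel of the map that sends the monomial with exponent vector $v$ to the
Laurent monomial $t^{Av}$. It has codimension $m+2$. For
$S\subseteq\{1,\dots,m\}$ with complement $\bar S$, write
$x_S=\prod_{i\in S}x_i$, and similarly $y_S$ and $z_S$.

\begin{theorem}\label{gb}
For every term order that refines total degree, the reduced Gr\"obner basis of
$I_A$ consists of the $2^{m+1}+m$ binomials
$$x_iy_i-z_i,\qquad x_0x_{\bar S}z_S-y_S,\qquad y_0y_{\bar S}z_S-x_S,$$
where $1\le i\le m$ and $S\subseteq\{1,\dots,m\}$.
\end{theorem}

\noindent{\sl Proof:}
The binomials lie in $I_A$ because $c_i=a_i+b_i$ and
$\sum_{i=0}^m a_i=\sum_{i=0}^m b_i=0$. In each of them the first term has the
larger degree. By Proposition \ref{all}, these leading terms are exactly the
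square-free monomials of the primitive collections. So the remainder of any
$f\in I_A$ on division by the binomials involves only monomials supported on
cones of $\Delta_m$. A vector has only one expression as a positive
combination of the generators of a cone of $\Delta_m$, so distinct monomials
of this kind have distinct images $t^{Av}$. As the remainder lies in $I_A$, it
is zero, and we have a Gr\"obner basis. It is reduced because no primitive
collection contains another, and none lies in the support of a second term.
$\Box$

\begin{example}\rm
For $m=2$ we have $d=4$ and $n=8$, and $\Delta_2$ results from two of the
three blow-ups in Sato's example. The Gr\"obner basis consists of
$x_1y_1-z_1$ and $x_2y_2-z_2$, the four binomials
$$x_0x_1x_2-1,\quad x_0z_1x_2-y_1,\quad x_0x_1z_2-y_2,\quad
x_0z_1z_2-y_1y_2,$$
and their four images under $x\leftrightarrow y$. There are $10$ primitive
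collections, while the number in Batyrev's question is $9$.
\end{example}

\noindent
Finally we compare this with the facet count in \cite{Hos}. The {\it Gr\"obner
cone} of the basis above is the set of cost vectors $w$ for which the first
term of each binomial costs at least as much as the second.

\begin{proposition}
The Gr\"obner cone of the basis in Theorem \ref{gb} has exactly $n-d=m+2$
facets.
\end{proposition}

\noindent{\sl Proof:}
The $m+2$ linear forms $\delta_i=w(x_i)+w(y_i)-w(z_i)$,
$\alpha=\sum_{i=0}^m w(x_i)$ and $\beta=\sum_{i=0}^m w(y_i)$ are linearly
independent. The cone is defined by $\delta_i\ge0$,
$\alpha\ge\sum_{i\in S}\delta_i$ and $\beta\ge\sum_{i\in S}\delta_i$, for all
$i$ and $S$. Since $\delta_i\ge0$, only $S=\{1,\dots,m\}$ is needed. This
leaves $m+2$ linearly independent inequalities. $\Box$

\medskip\noindent
So our fans do not reprove the exponential facet bound of \cite{ST} on which
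the original proof rests. They show that exponentially many primitive
collections already occur when the Gr\"obner cone has only $n-d$ facets.

\begin{thebibliography}{99}

\bibitem{BDM} M.~Ballard, A.~Duncan and P.~McFaddin, Derived categories of
centrally-symmetric smooth toric Fano varieties, {\it Math. Nachr.} {\bf 295}
(2022).

\bibitem{Bat} V.~V.~Batyrev, On the classification of smooth projective toric
varieties, {\it T\^ohoku Math. J.} {\bf 43} (1991), 569--585.

\bibitem{BS} V.~V.~Batyrev and E.~N.~Selivanova, Einstein--K\"ahler metrics on
symmetric toric Fano manifolds, {\it J. Reine Angew. Math.} {\bf 512} (1999),
225--233.

\bibitem{BP} J.~B\"ohm and S.~A.~Papadakis, Bounds for the Betti numbers of
successive stellar subdivisions of a simplex, arXiv:1212.4358.

\bibitem{CJV} S.~Choi, H.~Jang and M.~Vall\'ee, Complete non-singular toric
varieties with Picard number 4, arXiv:2504.18134.

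\bibitem{CP} S.~Choi and H.~Park, Wedge operations and torus symmetries II,
arXiv:1507.08306.

\bibitem{CLS} D.~A.~Cox, J.~B.~Little and H.~K.~Schenck, {\it Toric
Varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{Hos} S.~Ho\c{s}ten, On the complexity of smooth projective toric
varieties, arXiv:alg-geom/9611010.

\bibitem{LP} N.~Lemire and J.~Palombaro, Primitive collections for Klyachko
varieties, arXiv:2611.33491.

\bibitem{Sato} H.~Sato, Toward the classification of higher-dimensional toric
Fano varieties, {\it T\^ohoku Math. J.} {\bf 52} (2000), 383--413;
arXiv:math/9911022.

\bibitem{ST} B.~Sturmfels and R.~R.~Thomas, Variation of cost functions in
integer programming, {\it Math. Programming} {\bf 77} (1997), 357--387.

\bibitem{VK} V.~E.~Voskresenskii and A.~A.~Klyachko, Toroidal Fano varieties
and root systems, {\it Math. USSR-Izv.} {\bf 24} (1985), 221--244.

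\end{thebibliography}

\end{document}
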